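\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\reach}{\mathit{reach}}
\newcommand{\Bx}{\mathit{Box}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\pl}[1]{\mathsf{#1}}

\begin{document}

\title{Communication-Free Petri Nets with Resets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We settle the reachability, coverability, boundedness and inclusion problems for communication-free Petri nets with reset arcs. Every transition of such a net consumes a single token and may empty an arbitrary set of places. Communication-free nets with resets were previously understood when the resets act on auxiliary counters that no transition reads. For resets on the places themselves it was, to our knowledge, open whether reachability is decidable. We show that reachability and boundedness, both undecidable for general reset nets, are \PSPACE-complete, and so are coverability and model checking of the logic EF. The class lies at the border of decidability: inclusion is undecidable, and reachability becomes undecidable when one synchronising transition or one integer counter is added.
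\end{abstract}

\section{Introduction}

Petri nets are a standard model of concurrent systems with unboundedly many processes. A marking records the number of tokens on each place, and a transition consumes some tokens and produces others. Reachability asks whether a given marking can be obtained from an initial one, and coverability whether some marking at least as large can be obtained. Boundedness asks whether only finitely many markings are reachable. Inclusion compares the sets of markings reachable in two nets. A \emph{reset arc} lets a transition remove all tokens from a place, which models the cancellation of all processes of some kind. This operation is costly. It makes reachability~\cite{AK76} and boundedness~\cite{DFS98} undecidable, and coverability Ackermann-hard~\cite{Sch10}. Reachability remains undecidable even if the ordinary arcs form an acyclic graph~\cite{CCHMS23}.

A net is \emph{communication-free} if each transition consumes exactly one token. These nets are also known as Basic Parallel Processes or commutative context-free grammars. Without resets they have semilinear reachability sets and an NP-complete reachability problem~\cite{Huy83,Esp97}. Chistikov, Haase and Halfon~\cite{CHH18} showed that both properties survive the addition of integer counters that can be reset. Those counters never enable or disable a transition, so the order of most firings is irrelevant. A reset of a place is different, since it destroys tokens that could have fired later. Processes can then interfere with each other although they never synchronise, and a Parikh image no longer tells whether a run exists.

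\subsubsection*{Our contribution.}
We allow arbitrary reset arcs in communication-free nets. Our main result is that reachability is decidable, and in fact \PSPACE-complete. A run may have to create and dispose of very many tokens on its way to the target. We show that only the ancestors of the target tokens, and of one further token per place, need to be counted. For all other tokens it suffices to know which places they occupy. The same argument gives \PSPACE-completeness of coverability and of EF model checking, and puts liveness in \PSPACE. Next, we show that boundedness is \PSPACE-complete, by reductions to and from the sequential flow problem. Finally, we prove that inclusion and equivalence are undecidable. The latter proof also shows that the main result cannot be extended by a single transition with two input tokens, or by a single integer counter.

\subsubsection*{Related Work.}
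Haase and Halfon~\cite{HH14} handle resets of integer counters by singling out the last reset of each counter, and \cite{CHH18} extends this technique to grammars. The deadlines in Section~\ref{sec:reach} are a variant of it. Here the last relevant event on a place may be a reset or a firing, and the token that causes a reset must itself be accounted for. Letting many tokens imitate one representative is a known device for immediate observation nets and their branching extension~\cite{ERW19,RWE20}, which have no resets. It is used there to prove closure properties similar to our Corollary~\ref{cor:pre}.

Chistikov \emph{et al.}~\cite{CCHMS23} prove \PSPACE-completeness of coverability for acyclic nets with resets, and of reachability for acyclic workflow nets with resets. Those classes allow synchronisation but no cycles, and are incomparable with ours. For communication-free nets without resets, EF model checking is \PSPACE-complete~\cite{May96} and equivalence is coNEXP-complete~\cite{HH16}.

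The sequential flow problem was introduced by Colcombet, Fijalkow and Ohlmann~\cite{CFO21}, who proved it \PSPACE-hard. Gimbert, Mascle and Totzke~\cite{GMT25} gave the matching upper bound. We use these two results in Section~\ref{sec:bound} only.

\section{Preliminaries}\label{sec:prelim}

This section introduces the model and its decision problems, together with a gadget shared by all our lower bounds.

\subsubsection*{General Notation.}
Let $P$ be a finite set. Vectors in $\nat^P$ are compared componentwise, and we identify $p\in P$ with its unit vector. For $x\in\nat^P$ we put $|x|=\sum_p x(p)$ and $\supp(x)=\{p: x(p)>0\}$. For $R\subseteq P$, the vector $x[R]$ is obtained from $x$ by setting its entries in $R$ to zero. Numbers in the input are written in binary.

\subsubsection*{Communication-Free Reset Nets.}

\begin{definition}
A \emph{communication-free reset net}, or \emph{cf-reset net}, is a pair $\mathcal N=(P,T)$ of finite sets of places and transitions. A transition is a triple $t=(p_t,R_t,o_t)$ with an input place $p_t\in P$, a reset set $R_t\subseteq P$ and an output $o_t\in\nat^P$. It can fire in a marking $m\in\nat^P$ if $m(p_t)\ge1$, and then yields the marking
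\[
  (m-p_t)[R_t]+o_t .
\]
\end{definition}

We write $m\to^* m'$ if some sequence of firings leads from $m$ to $m'$, and put $\reach(\mathcal N,m)=\{m':m\to^*m'\}$. We describe a transition as ``$p_t\to o_t$, resetting $R_t$''. The problems we study are the following.

\medskip\noindent
\textbf{INPUT:} cf-reset nets $\mathcal N,\mathcal N'$ over $P$, markings $m,v$, and a set $Z\subseteq P$.\\
\textbf{QUESTION:}
\begin{itemize}
\item \emph{Reachability:} Is $v\in\reach(\mathcal N,m)$?
\item \emph{Coverability:} Is $m'\ge v$ for some $m'\in\reach(\mathcal N,m)$?
\item \emph{Boundedness on $Z$:} Is $\sum_{p\in Z}m'(p)$ bounded over all $m'\in\reach(\mathcal N,m)$?
\item \emph{Inclusion:} Is $\reach(\mathcal N,m)\subseteq\reach(\mathcal N',m)$?
\item \emph{Equivalence:} Is $\reach(\mathcal N,m)=\reach(\mathcal N',m)$?
\end{itemize}
Ordinary boundedness is the case $Z=P$, and place-boundedness is the case $|Z|=1$.

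It is useful to give identities to the tokens of a run. A firing of $t$ \emph{consumes} one token on $p_t$, chosen arbitrarily, and \emph{erases} all other tokens on $R_t$. It then creates the tokens $o_t$, which are the \emph{children} of the consumed token. The tokens of a run thus form a forest, and a token never changes its place. Every token counts as its own ancestor and its own descendant.

\subsubsection*{Tracks and a Lower Bound.}
Fix a net and an initial marking. A set $C\subseteq P$ is a \emph{track} if
\begin{itemize}
\item the initial marking has exactly one token on $C$,
\item every transition with input place in $C$ outputs exactly one token on $C$, and
\item no other transition outputs a token on $C$.
\end{itemize}
A transition $t$ with $p_t\notin C$ is \emph{confined to} $X\subseteq C$ if $R_t\cap C=C\setminus X$. A track that becomes empty stays empty. Hence, if a run ends with a token on $C$, then all its markings have exactly one token on $C$, and a transition confined to $X$ fires only while that token is on $X$. We say that the track \emph{is at} the place that holds its token.

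\begin{lemma}\label{lem:hard}
Reachability and coverability in cf-reset nets are \PSPACE-hard, even with numbers in unary.
\end{lemma}

\begin{proof}
We reduce from nonemptiness of the intersection of deterministic finite automata $A_1,\dots,A_n$~\cite{Koz77}. Let $A_i$ have states $Q_i$, initial state $s_i$ and a total transition function $\delta_i$ over $\Sigma$. By appending an end marker $\$\in\Sigma$, we may assume that $A_i$ has a single accepting state $f_i$ and that $\delta_i(f_i,\$)=f_i$.

The net has tracks $C_0=\Sigma\times\{0,1\}$ and $C_i=\{i\}\times Q_i\times\{0,1\}$ for $1\le i\le n$. For all letters $a,a'$, bits $b$ and states $q\in Q_i$, it has the transitions
\begin{itemize}
\item $(a,b)\to(a',1-b)$, confined to $\{j\}\times Q_j\times\{b\}$ on each track $C_j$ with $j\ge1$;
\item $(i,q,b)\to(i,\delta_i(q,a),1-b)$, confined to $\{(a,1-b)\}$ on $C_0$.
\end{itemize}
Let $m=(\$,0)+\sum_i(i,s_i,0)$ and $v=(\$,0)+\sum_i(i,f_i,0)$. No reachable marking has more than $n+1$ tokens, so covering $v$ is the same as reaching it.

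A run to $v$ empties no track, so it proceeds in rounds. When all bits agree, $C_0$ chooses a letter and flips its bit. Every other track must then move exactly once, on that letter, before $C_0$ can move again. All bits agree in $v$, so all automata have read and accepted the same word. Conversely, a commonly accepted word can be padded to a word of even length that ends in $\$$, and the latter yields a run to $v$.\qed
\end{proof}

\section{Reachability in cf-Reset Nets is in \PSPACE}\label{sec:reach}

A token that contributes nothing to the target must eventually be disposed of. Nothing is lost by postponing this, because a waiting token never prevents another one from firing. All such tokens on a place can therefore wait for the last opportunity and then leave together, so that their number is irrelevant. The opportunity may be a reset caused by another token. In that case we must make sure that this other token is still available. There is only one last opportunity per place, so few tokens are needed for this purpose.

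To treat reachability and coverability together, we consider targets of the form
\[
  \Bx(v,U)=\{m\in\nat^P : m\ge v \text{ and } m(p)=v(p)\text{ for all }p\notin U\},
\]
where $v\in\nat^P$ and $U\subseteq P$. Reachability is the case $U=\emptyset$ and coverability is the case $U=P$.

\begin{definition}
A \emph{summary} is a pair $(x,W)\in\nat^P\times2^P$. It represents all markings $x+y$ with $\supp(y)=W$. Each transition $t$ induces two kinds of steps between summaries.
\begin{enumerate}
\item[(a)] \emph{Counted step.} If $x\ge p_t$, the vector $x-p_t$ vanishes on $R_t$, and $o_t=o'+o''$ with $o',o''\in\nat^P$, then
\[
 (x,W)\Rightarrow\bigl(x-p_t+o',\ (W\setminus R_t)\cup\supp(o'')\bigr).
\]
\item[(b)] \emph{Sweep.} If $p_t\in W$ and $x$ vanishes on $R_t$, then
\[
 (x,W)\Rightarrow\bigl(x,\ (W\setminus(R_t\cup\{p_t\}))\cup\supp(o_t)\bigr).
\]
\end{enumerate}
A sequence of steps is \emph{$k$-small} if $|x|\le k$ holds in each of its summaries.
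\end{definition}

We first check that steps between summaries can be realised by the net, whichever represented marking we start from.

\begin{lemma}\label{lem:sound}
If $(x,W)\Rightarrow(x',W')$ and $\supp(y)=W$, then $x+y\to^*x'+y'$ for some $y'$ with $\supp(y')=W'$.
\end{lemma}

\begin{proof}
For a counted step, fire $t$ once and take $y'=y[R_t]+o''$.

For a sweep with $p_t\in R_t$, fire $t$ once and take $y'=y[R_t]+o_t$.

For a sweep with $p_t\notin R_t$, fire $t$ exactly $c=y(p_t)\ge1$ times, once for each token of $y$ on $p_t$. This leaves $x$ untouched and yields $x+y'$, where
\[
y'(q)=\begin{cases}
 o_t(q) & \text{if } q\in R_t,\\
 c\cdot o_t(q) & \text{if } q=p_t,\\
 y(q)+c\cdot o_t(q) & \text{otherwise.}
\end{cases}
\]
In all three cases $\supp(y')=W'$.\qed
\end{proof}

The converse is the heart of the proof. The bound $k$ in it depends neither on the initial marking nor on the length of the run.

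\begin{lemma}\label{lem:complete}
Let $k=|v|+|P|$, and suppose that $m$ can reach a marking in $\Bx(v,U)$. Then there are $x\le m$ and $W\subseteq U$ such that a $k$-small sequence of steps leads from $(x,\supp(m-x))$ to $(v,W)$.
\end{lemma}

\begin{proof}
Fix a run $m=m_0,m_1,\dots,m_L$ with $m_L\in\Bx(v,U)$. Let its $i$-th firing use the transition $t_i$ and consume the token $c_i$. The \emph{end} of a token is the index of the firing that consumes or erases it, or $\infty$ if the token is present in $m_L$.

\smallskip\noindent\emph{Choosing the tokens to count.}
For each place $p$, select $v(p)$ tokens on $p$ in $m_L$ and call them \emph{goal tokens}. A token is \emph{spare} if none of its descendants is a goal token. Children of spare tokens are spare.

For each place $p$ that holds a spare token at some time, choose a spare token $s_p$ on $p$ whose end is maximal. Call this end the \emph{deadline} $d(p)$. For all other places put $d(p)=0$. If $s_p$ is erased, call the token $c_{d(p)}$ a \emph{cleaner}. There are at most $|P|$ cleaners.

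A token is \emph{counted} if it is an ancestor of a goal token or of a cleaner. Note that a counted token may be spare. The following properties hold.
\begin{enumerate}
\item[(i)] A counted token is never erased. Indeed, it is a goal token, or a cleaner, or it has a child.
\item[(ii)] No marking $m_i$ contains more than $k$ counted tokens. Two tokens present at the same time have disjoint sets of descendants, and for a counted token this set contains a goal token or a cleaner.
\item[(iii)] The counted tokens in $m_L$ are exactly the goal tokens, since the tokens in $m_L$ are never consumed.
\item[(iv)] An uncounted token is spare, and its children are uncounted.
\item[(v)] If firing $i$ creates a spare token on $q$, then $d(q)>i$. If $m_0$ contains a spare token on $q$, then $d(q)>0$.
\end{enumerate}

\noindent\emph{Building the sequence.}
Let $x_i\le m_i$ be the vector of counted tokens in $m_i$. We construct a sequence of steps through summaries $(x_i,W_i)$, for $i=0,\dots,L$, such that
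\begin{equation}\label{eq:inv}
  d(q)>i\qquad\text{for all } q\in W_i .
\end{equation}
Put $W_0=\supp(m-x_0)$. Then \eqref{eq:inv} holds for $i=0$ by (iv) and (v).

Suppose that $(x_{i-1},W_{i-1})$ has been reached, and write $t=t_i$ and $p=p_t$. We take up to two steps, in the following order.
\begin{enumerate}
\item If $p\in W_{i-1}$ and $c_i=s_p$, we sweep with $t$, except when $c_i$ is counted and $p\in R_t$.
\item If $c_i$ is counted, we take a counted step with $t$. Here $o'$ consists of the counted children of $c_i$, and $o''$ of its other children.
\end{enumerate}
By (i), no counted token in $m_{i-1}$ other than $c_i$ lies on $R_t$. So the second step is enabled when we take it. The first step is enabled as well, because we skip it if $c_i$ is a counted token on $R_t$. By (i) and (iv), the first component of the resulting summary is $x_i$. Let $W_i$ be the second component.

It remains to verify \eqref{eq:inv}. Every place inserted by one of the two steps receives a spare token at firing $i$. For the sweep this is because $c_i=s_p$ is spare, and for the counted step it follows from (iv). By (v), all inserted places have deadline greater than $i$. Places in $W_{i-1}$ have deadline at least $i$. It therefore suffices to show that each $q\in W_{i-1}$ with $d(q)=i$ is deleted by one of the steps. The token $s_q$ ends at firing $i$, and there are two cases.
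\begin{itemize}
\item The token $s_q$ is erased. Then $q\in R_t$ and $c_i$ is a cleaner, hence counted. The counted step deletes $q$.
\item The token $s_q$ is consumed. Then $q=p$ and $c_i=s_p$. Either we sweep, which deletes $p$, or $c_i$ is counted and $p\in R_t$, and the counted step deletes $p$.
\end{itemize}
This proves \eqref{eq:inv}.

The sequence is $k$-small by (ii), and $x_L=v$ by (iii). If $q\in W_L$, then $d(q)=\infty$ by \eqref{eq:inv}. So $m_L$ has a token on $q$ that is not a goal token. Thus $m_L(q)>v(q)$, which forces $q\in U$.\qed
\end{proof}

\begin{theorem}\label{thm:reach}
Given a cf-reset net, a marking $m$ and a pair $(v,U)$, one can decide in polynomial space whether $m$ can reach a marking in $\Bx(v,U)$. Reachability and coverability in cf-reset nets are \PSPACE-complete.
\end{theorem}

\begin{proof}
A summary $(v,W)$ with $W\subseteq U$ represents only markings in $\Bx(v,U)$. By Lemma~\ref{lem:sound}, the condition in the conclusion of Lemma~\ref{lem:complete} is therefore sufficient as well as necessary. A summary with $|x|\le k$ takes $O(|P|\log(k+1))$ bits. We guess $x$ and then the sequence, one step at a time, and apply Savitch's theorem. Hardness is Lemma~\ref{lem:hard}.\qed
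\end{proof}

The characterisation just used looks at the initial marking only up to a threshold. For $B\in\nat$, write $m\equiv_B m'$ if $\min(m(p),B)=\min(m'(p),B)$ for all places $p$. Call a set of markings \emph{$B$-determined} if it is a union of $\equiv_B$-classes. These classes are the sets $\Bx(v,U_v)$, where $v\in\{0,\dots,B\}^P$ and $U_v=\{p:v(p)=B\}$.

\begin{corollary}\label{cor:pre}
If $X$ is $B$-determined, then the set of markings that can reach $X$ is $(|P|(B+1)+1)$-determined.
\end{corollary}

\begin{proof}
Let $K=|P|(B+1)$ and $m\equiv_{K+1}m'$. Suppose that $m$ can reach a class $\Bx(v,U_v)\subseteq X$. Since $|v|+|P|\le K$, Lemma~\ref{lem:complete} provides a suitable sequence of steps from some $(x,\supp(m-x))$ with $x\le m$ and $|x|\le K$. We have $x\le m'$ and $\supp(m'-x)=\supp(m-x)$. By Lemma~\ref{lem:sound}, $m'$ can reach the same class.\qed
\end{proof}

Corollary~\ref{cor:pre} can be iterated. Formulas of the logic EF are given by
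\[
 \varphi ::= p\ge c \mid \neg\varphi \mid \varphi\wedge\varphi \mid \langle t\rangle\varphi \mid \EF\varphi ,
\]
where $p\in P$, $c\in\nat$ and $t\in T$. A marking $m$ satisfies $p\ge c$ if $m(p)\ge c$. It satisfies $\langle t\rangle\varphi$ if firing $t$ is possible and leads to a marking that satisfies $\varphi$. It satisfies $\EF\varphi$ if it can reach a marking that satisfies $\varphi$.

\begin{corollary}
Model checking of EF over cf-reset nets is \PSPACE-complete.
\end{corollary}

\begin{proof}
By induction, the set of markings satisfying $\varphi$ is $B_\varphi$-determined for a number $B_\varphi$ with polynomially many bits. For $p\ge c$ take $c$, and for Boolean connectives take the maximum over the operands. For $\langle t\rangle\varphi$ take $B_\varphi+1$. For $\EF\varphi$ take $|P|(B_\varphi+1)+1$, by Corollary~\ref{cor:pre}.

We evaluate formulas recursively. To evaluate $\EF\varphi$ at $m$, enumerate all $v\in\{0,\dots,B_\varphi\}^P$. For each of them, evaluate $\varphi$ at $v$ and use Theorem~\ref{thm:reach} to test whether $m$ can reach the $\equiv_{B_\varphi}$-class of $v$. The other cases are immediate. The recursion has linear depth, and each level needs polynomial space. Hardness holds because EF expresses coverability.\qed
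\end{proof}

In particular, liveness is in \PSPACE, as it is expressed by $\bigwedge_{t\in T}\neg\EF\neg\EF(p_t\ge1)$.

\section{Boundedness for cf-Reset Nets}\label{sec:bound}

Boundedness concerns arbitrarily large targets, so Lemma~\ref{lem:complete} gives no bound for it. We use a different argument to prove the next theorem.

\begin{theorem}\label{thm:bound}
Boundedness on a given set of places is \PSPACE-complete for cf-reset nets. Hardness holds both for ordinary boundedness and for place-boundedness.
\end{theorem}

An instance of the \emph{sequential flow problem} consists of
\begin{itemize}
\item a finite set $V$ with two distinct elements $\pl{src}$ and $\pl{snk}$,
\item a finite set $A$ of \emph{capacities} $a\colon V\times V\to\nat\cup\{\omega\}$, and
\item a nondeterministic finite automaton accepting a language $L\subseteq A^*$.
\end{itemize}
A word $w=a_1\cdots a_\ell$ defines a network on $V\times\{0,\dots,\ell\}$, in which the edge from $(u,i-1)$ to $(u',i)$ has capacity $a_i(u,u')$. Let $\val(w)$ be the supremum of the values of flows from $(\pl{src},0)$ to $(\pl{snk},\ell)$. By integrality of flows, $\val(w)\ge n$ holds for $n\in\nat$ exactly if there are $n$ paths between these two nodes, repetitions allowed, that together respect the capacities. The instance is \emph{unbounded} if $\sup_{w\in L}\val(w)=\infty$.

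\begin{proposition}[\cite{CFO21,GMT25}]\label{prop:flow}
Deciding whether an instance of the sequential flow problem is unbounded is in \PSPACE. It is \PSPACE-hard already for $L=A^*$.
\end{proposition}

The upper bound is \cite[Theorem~37]{GMT25} for a single pair of source and target, and the lower bound is from~\cite{CFO21}. Theorem~\ref{thm:bound} follows from the next two lemmas. The first rests on the fact that a large tree of bounded degree contains a path with many side branches. An automaton can follow that path, and the branches form a flow.

\begin{lemma}
Unboundedness of a cf-reset net on a set $Z$ reduces in polynomial time to unboundedness of sequential flows.
\end{lemma}

\begin{proof}
Let $m$ be the initial marking. Put $V=P\uplus\{\pl{src},\pl{snk},r\}$, where $r$ serves as a reservoir. We use the following capacities, for $t\in T$ and $q\in\supp(o_t)$. Entries not mentioned are zero, and $\omega+1=\omega$.
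\begin{itemize}
\item $\pl{open}$ is $\omega$ on $(\pl{src},r)$.
\item $\pl{close}$ is $\omega$ on $(p,\pl{snk})$ for all $p\in Z$.
\item $\pl{wait}_t$ is $\omega$ on $(r,r)$, and on $(p,p)$ for all $p\in P\setminus R_t$.
\item $\pl{move}_{t,q}$ is $\pl{wait}_t$ with one more unit on $(p_t,q)$.
\item $\pl{split}_{t,q}$ is $\pl{wait}_t$ with one more unit on $(r,q)$.
\end{itemize}
The automaton has states $P\uplus\{\pl{init},\pl{final}\}$, and its edges are
\begin{itemize}
\item from $\pl{init}$ to each $p\in\supp(m)$, reading $\pl{open}$;
\item from $p$ to $p$, reading $\pl{move}_{t,q}$, if $p\notin R_t$;
\item from $p_t$ to $p'$, reading $\pl{wait}_t$, if $p'\le o_t$;
\item from $p_t$ to $p'$, reading $\pl{split}_{t,q}$, if $p'+q\le o_t$;
\item from each $p\in P$ to $\pl{final}$, reading $\pl{close}$.
\end{itemize}

Suppose that an accepted word carries $n$ paths, and follow an accepting run on it. We claim that whenever the automaton is in a state $p\in P$, the net can cover $p+y$, where $y(q)$ is the number of paths currently at the place $q$. This is true after $\pl{open}$. For the induction, note that if $z$ vanishes on $R_t$, then firing $t$ from a marking above $p_t+z$ yields a marking above $z+o_t$.

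On an edge reading $\pl{wait}_t$ or $\pl{split}_{t,q}$, all paths currently on places stay where they are, outside $R_t$. We apply the observation with $z=y$. On an edge reading $\pl{move}_{t,q}$, we fire nothing if no path needs the extra unit. Otherwise one path goes from $p_t$ to $q$, and we apply the observation with $z=p+y-p_t$. This proves the claim. Just before $\pl{close}$ all $n$ paths are on $Z$, so the net can put at least $n$ tokens on $Z$.

Conversely, take a run that ends with $M\ge1$ tokens on $Z$. Let $D\ge2$ bound all $|o_t|$. The \emph{weight} of a token is the number of its descendants among these $M$ tokens. Start from an initial token of weight at least $M/|m|$, and repeatedly pass to a child of maximal weight until one of the $M$ tokens is reached. Call this chain the \emph{trunk}. Its last token has weight one. The weight drops only at tokens with a second child of positive weight, and then by a factor of at most $D$. So the trunk contains $n\ge\log_D(M/|m|)$ such tokens. For each of them, choose a second child of positive weight and a chain from that child down to one of the $M$ tokens. These $n$ \emph{branches} are disjoint from each other and from the trunk.

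List, in order, the firings that consume a token of the trunk or of a branch, and translate them into letters. A firing of $t$ on the trunk gives $\pl{split}_{t,q}$ if it starts a branch on $q$, and $\pl{wait}_t$ otherwise. A firing of $t$ that continues a branch on $q$ gives $\pl{move}_{t,q}$. Add $\pl{open}$ at the start and $\pl{close}$ at the end.

No token of the trunk or of a branch is erased. So at each listed firing of $t$, all other such tokens then present lie outside $R_t$. Hence the automaton accepts the word by following the trunk. Each branch gives a path that waits in $r$ until the branch starts and then follows it, and these paths respect the capacities. The word therefore has value at least $n$, which tends to infinity with $M$.\qed
\end{proof}

\begin{lemma}
Unboundedness of sequential flows with $L=A^*$ reduces in polynomial time to unboundedness of a cf-reset net, and to unboundedness of one of its places.
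\end{lemma}

\begin{proof}
Replacing all finite positive capacities by $1$ divides the value of a word by at most the largest of them. So we may assume that all capacities lie in $\{0,1,\omega\}$.

The net has \emph{data places} $V\uplus(V\times V)$ and a track $A\uplus\{\pl{idle},\pl{back}\}$. The initial marking is $\pl{idle}$. For $a\in A$ and $u,u'\in V$, the transitions are:
\begin{enumerate}
\item $\pl{idle}\to a$, resetting $V\times V$;
\item $u\to(u,u')$, provided that $a(u,u')>0$; it is confined to $\{a\}$, and also resets the place $(u,u')$ if $a(u,u')=1$;
\item $a\to\pl{idle}$, resetting $V$;
\item $(u,u')\to u'$, confined to $\{\pl{idle}\}$;
\item $\pl{idle}\to\pl{back}$, resetting all data places except $\pl{snk}$;
\item $\pl{snk}\to\pl{src}$, confined to $\{\pl{back}\}$;
\item $\pl{back}\to\pl{idle}+\pl{src}$, resetting all data places except $\pl{src}$.
\end{enumerate}
In this proof we identify a data token with its unique child, so that data tokens move.

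If $\val(w)\ge n$, then transitions 1--4 can move $n$ tokens from $\pl{src}$ to $\pl{snk}$, using one round per letter of $w$. Transitions 5--7 return them to $\pl{src}$ and add one more. So if the flow instance is unbounded, then the place $\pl{src}$ is unbounded.

Now suppose that $\val(w)\le F$ for all $w$. Only transition~7 increases the number of data tokens, and its first firing creates the first one. Consider two consecutive firings of transition~7. The track is nonempty between them. It visits places $a_1,\dots,a_\ell$, returning to $\pl{idle}$ after each, and then visits $\pl{back}$. Put $w=a_1\cdots a_\ell$, and consider the data tokens that survive this whole period, including the second firing.

Each of them starts on $\pl{src}$. To survive transitions 1 and 3, it must be on some $u\in V$ when the track enters $a_i$, and on some $(u,u')$ with $a_i(u,u')>0$ when the track leaves $a_i$. If $a_i(u,u')=1$, then at most one survivor takes this edge in this round, since a second token would erase the first. While the track is at $\pl{idle}$, the token can only move from $(u,u')$ to $u'$. It must be on $\pl{snk}$ to survive transition~5. The survivors thus trace paths that respect the capacities of $w$, so there are at most $F$ of them. Hence no reachable marking has more than $F+1$ data tokens, and the net is bounded.\qed
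\end{proof}

\section{Inclusion for cf-Reset Nets}

Corollary~\ref{cor:pre} shows that the set of markings that can reach a given marking is very simple. The set of markings reachable from a given marking is not.

\begin{theorem}\label{thm:incl}
Inclusion and equivalence are undecidable for cf-reset nets.
\end{theorem}

We reduce from the halting problem for two-counter machines. Such a machine $\mathcal M$ has a finite set $Q$ of states and instructions $e=(q,\mathit{op},q')$, where $\mathit{op}$ increments, decrements or tests for zero one of the two counters. We say that $\mathcal M$ \emph{halts} if it can get from $(q_0,0,0)$ to $(q_f,0,0)$. This property is undecidable~\cite{Min67}.

A cf-reset net cannot force a decrement to happen, nor prevent a reset from erasing tokens. It can, however, keep two tallies that agree only if neither fault occurs. The net $\mathcal N$ has places $c_1,c_2,h,a,b$ and a track $C$. The track consists of $Q$, a \emph{waiting place} $w_e$ for each decrement instruction $e$, and places $\pl{start},\pl{gen},\pl{done}$. The initial marking is $\pl{start}$. For $i\in\{1,2\}$, the transitions are:
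\begin{enumerate}
\item $\pl{start}\to q_0$;
\item $q\to q'+c_i+a$, for each instruction from $q$ to $q'$ that increments counter $i$;
\item $q\to q'$, resetting $c_i$, for each instruction from $q$ to $q'$ that tests counter $i$;
\item $q\to w_e+a$ and $w_e\to q'$, for each decrement instruction $e$ from $q$ to $q'$;
\item $c_i\to h$, resetting $h$ and confined to the waiting places of the instructions that decrement counter $i$;
\item $h\to2b$, confined to the non-waiting places of $C$;
\item $q_f\to\pl{done}$, resetting $c_1,c_2,h$;
\item $\pl{start}\to\pl{gen}+a$,\quad $\pl{gen}\to\pl{gen}+a$,\quad $\pl{gen}\to\pl{gen}+a+b$,\quad $\pl{gen}\to\pl{done}$.
\end{enumerate}

\begin{lemma}\label{lem:minsky}
Every reachable marking with a token on $\pl{done}$ has the form $\pl{done}+\alpha a+\beta b$ with $\beta\le\alpha$, and enables no transition. Those reachable without transition~7 are exactly those with $\beta<\alpha$. One with $\beta=\alpha$ is reachable if, and only if, $\mathcal M$ halts.
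\end{lemma}

\begin{proof}
A run through $\pl{gen}$ never marks $c_1$, $c_2$ or $h$. The markings with a token on $\pl{done}$ that such runs produce are exactly $\pl{done}+\alpha a+\beta b$ with $\beta<\alpha$. Any other run that marks $\pl{done}$ does so by transition~7, which leaves tokens only on $\pl{done}$, $a$ and $b$. No transition consumes from these three places.

Consider a run that ends with transition~7. Its track is never empty, so all confinements are respected. Suppose that the track executes $n_+$ increment and $n_-$ decrement instructions, and that transition~6 fires $k$ times. Then $\alpha=n_++n_-$ and $\beta=2k$.

The $k$ tokens consumed from $h$ are children of distinct tokens created by increments, so $k\le n_+$. Each of the $k$ tokens is created during a stay of the track on a waiting place. No two of them are created during the same stay: transition~6 cannot fire during it, so the later token would erase the earlier. Thus $k\le n_-$, and $\beta\le\alpha$ follows.

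If $\beta=\alpha$, then $k=n_+=n_-$. From $k=n_+$ we see that every token created on $c_1$ or $c_2$ is consumed by transition~5, and that its child is consumed by transition~6. In particular, transitions 3 and 7 reset only empty places, and transition~5 fires exactly $k$ times. From $k=n_-$ we then see that it fires exactly once during each stay on a waiting place. By confinement, it takes its token from the correct counter. So $c_1$ and $c_2$ follow a computation of $\mathcal M$ from $(q_0,0,0)$ to $(q_f,0,0)$.

Conversely, a halting computation is simulated by firing, for each decrement, $q\to w_e+a$, then transition~5, then $w_e\to q'$, and then transition~6. The counters end at zero, so $k=n_+=n_-$ and $\beta=\alpha$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:incl}]
Let $\mathcal N'$ be $\mathcal N$ without transition~7. Clearly $\reach(\mathcal N',\pl{start})\subseteq\reach(\mathcal N,\pl{start})$. By Lemma~\ref{lem:minsky}, the reverse inclusion holds if, and only if, $\mathcal M$ does not halt.\qed
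\end{proof}

The same net shows that Theorem~\ref{thm:reach} is tight in two directions. An \emph{integer counter} is a variable over $\mathbb Z$ to which transitions add constants, and which is compared only with its value in the target.

\begin{corollary}
Reachability is undecidable for cf-reset nets extended with one transition that consumes two tokens. It is also undecidable for cf-reset nets extended with one integer counter, even if that counter is never reset.
\end{corollary}

\begin{proof}
Add to $\mathcal N$ a transition that consumes $a+b$ and produces nothing. No other transition consumes from or resets $a$ or $b$, so its firings can be postponed to the end of a run. By Lemma~\ref{lem:minsky}, the marking $\pl{done}$ is now reachable if, and only if, $\mathcal M$ halts. For the second claim, replace the places $a$ and $b$ by an integer counter that holds their difference. Then ask for the marking $\pl{done}$ with counter value zero.\qed
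\end{proof}

Thus the resettable integer counters of~\cite{CHH18} and the resettable places of this paper each preserve decidability of reachability, while their combination does not.

\section{Concluding Remarks}

Removing synchronisation from reset nets brings reachability and boundedness down from undecidable, and coverability from Ackermann-hard, to \PSPACE-complete. Resets still add real power to communication-free nets, since they make inclusion and equivalence undecidable. The upper bound for reachability rests on one structural fact: apart from the ancestors of at most $|v|+|P|$ tokens, a run to $v$ can be described by the set of places that it occupies.

Our lower bounds use resets on many places. It remains to determine the complexity when only a fixed number of places may be reset.

\end{document}
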